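\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Periods of Hilbert modular forms and sums over matrices]{Periods of Hilbert modular forms, Kronecker series and sums over matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
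\subjclass[2020]{11F41, 11F50, 11F67}
\keywords{Hilbert modular form, period polynomial, Kronecker series}

\begin{abstract}
We give a short proof of the formula of Zagier and Choie that expresses the periods of all Hecke eigenforms, over a totally real field of strict class number $1$, through a product of two Kronecker series. The product is a sum over $2\times2$ matrices, and we sort them by determinant. For fields other than $\Q$ the formula is false as originally stated. We prove it with the necessary corrections, in all even weights, parallel or not.
\end{abstract}

\maketitle

\section{\bf Introduction}

The critical $L$-values of a cusp form $f$ of weight $k$ on $SL_2(\Z)$ are encoded in its period polynomial $r_f(X)=\int_0^{i\infty}f(\tau)(\tau-X)^{k-2}d\tau$. For a normalized Hecke eigenform one combines the even and odd parts of $r_f$ into
$$r_f(X,Y)=\frac{r_f^{ev}(X)r_f^{od}(Y)+r_f^{od}(X)r_f^{ev}(Y)}{(2i)^{k-3}\langle f,f\rangle}.$$
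Zagier \cite{Z1991} summed these over all eigenforms, Eisenstein series included, and obtained
\begin{equation}\label{zagier}
\frac{(XY-1)(X+Y)}{X^2Y^2T^2}+\sum_{k,\,f}r_f(X,Y)f(\tau)\frac{T^{k-2}}{(k-2)!}=F_\tau(T,-XYT)\,F_\tau(XT,YT),
\end{equation}
where $F_\tau$ is the Kronecker series. A version for $\Gamma_0(N)$ is in \cite{CPZ}. The Main Theorem of Choie \cite{Ch} asserts the analogous identity, and the rationality of its left side, for Hilbert modular forms over a totally real field $\F$ of strict class number $1$.

The proofs in these papers identify the coefficients of the product with Rankin--Cohen brackets of Eisenstein series. They then apply the Rankin--Selberg formula for brackets \cite{Z1977,CKR} and factor the resulting convolution into two $L$-functions. In \cite{Ch} rationality is deduced from Shimura's algebraicity theorem \cite{Sh}. The Eisenstein series of weight $2$ needs an additional limiting argument; for its brackets with Hilbert cusp forms, see Li \cite{Li}.

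Our proof uses no brackets, no convolution $L$-series and no algebraicity theorem for periods. We write the Kronecker series as a sum of exponentials over row vectors. Since
\begin{equation}\label{key}
\frac{a}{a\tau+b}-\frac{c}{c\tau+d}=\frac{ad-bc}{(a\tau+b)(c\tau+d)},
\end{equation}
the product of two Kronecker series is then a sum over matrices, and its modularity is evident. When it is paired with an eigenform, the sum over the determinant gives one period and an integral in polar coordinates gives the other. One calculation covers all pairs of Eisenstein weights, including $2$.

Several of the ideas have earlier sources. The integral is Cohen's \cite[pp.~204--205]{KZ}. Sorting by determinant is due to Diamantis and O'Sullivan \cite{DO}, and was carried over to Hilbert modular forms by Choie and Zhang \cite{CZ}, the work closest to ours; see also \cite{ZZ}. In \cite{CZ} one passes through brackets, double Eisenstein series and Poincar\'e series, and the region of absolute convergence excludes Eisenstein weight $2$. For a product of two elliptic Eisenstein series, without derivatives, Khuri-Makdisi and Raji \cite{KR} unfold over matrices with a convergence factor on each row, and we follow them in this. Our contribution is to apply these ideas directly to the Kronecker series, which removes the intermediate objects, and to find the correct form of the identity.

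A correction is indeed needed. \emph{The identity printed in \cite{Ch} is false for every $\F\neq\Q$} (Remark \ref{false}). Certain explicit derivatives of Eisenstein series must be subtracted, forms of non-parallel weight must be included, and the derivatives must be scaled by the different. Theorem \ref{main} is the resulting exact identity, with no further restriction on the field or the weight. For $\F=\Q$ it is (\ref{zagier}).

Section 2 contains the notation and the statement. Section 3 treats periods and the Kronecker series, and Section 4 proves the theorem. Section 5 comments on the special role of $\Q$.

\section{\bf Notations and statement of Main Theorem}

\subsection{Notation}
\begin{itemize}
\item $\F$: a totally real field of degree $t$, discriminant $D$ and strict class number $1$, embedded in $\R^t$; $\OO$: its integers; $m\succ0$: $m$ is totally positive.
\item $U$: the group of totally positive units. By the hypothesis on $\F$, units of all signs exist and $U=\{e^2:e\in\OO^*\}$.
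\item $\I$: a set of totally positive generators, one for each nonzero ideal of $\OO$.
\item Operations on vectors are componentwise, except that $z^n=\prod z_i^{n_i}$, $n!=\prod n_i!$ and $\binom{n}{r}=\prod\binom{n_i}{r_i}$. For a multi-index, $|n|=\sum n_i$. Also $\N(z)=\prod z_i$ and $\tr z=\sum z_i$. A scalar $s$ used as a multi-index means the \emph{parallel} vector $(s,\dots,s)$, so that $z^s=\N(z)^s$.
\item $\delta\succ0$: a generator of the different, so that $\N(\delta)=D$; \ $\kappa=i\delta/2\pi\in\mathbb{C}^t$.
\item $\tau=x+iy\in\HH^t$, \ $q^m=e^{2\pi i\tr(m\tau/\delta)}$ for $m\in\OO$, \ $\DD_j=\frac{\delta_j}{2\pi i}\frac{\partial}{\partial\tau_j}$. Thus $\DD^\ell q^m=m^\ell q^m$.
\item $\mathcal M_m$: the $2\times2$ matrices over $\OO$ of determinant $m\succ0$; \ $\Gamma=\mathcal M_1=SL_2(\OO)$.
\item $\kk$: a vector of even integers $\geq2$, written $k$ when it is parallel. For $M=\sm a&b\\c&d\esm$ put $(g|M)(\tau)=(c\tau+d)^{-\kk}g(M\tau)$, and let $T_mg=m^{\kk-1}\sum_{M\in\Gamma\backslash\mathcal M_m}g|M$.
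\item $S_\kk\subset M_\kk$: the cusp forms and the modular forms $f=\sum a_f(m)q^m$ of weight $\kk$ on $\Gamma$; \ $\langle f,g\rangle=\int_{\Gamma\backslash\HH^t}f\,\overline g\,y^{\kk-2}dx\,dy$.
\item $\sum'_{(c,d)}$: the sum over nonzero $(c,d)\in\OO^2$ modulo $\OO^*$.
\item $h,h'$: even integers $\geq0$. Put $\beta_0=(-1)^t$ and, for $h\geq2$,
$$\beta_h=\frac{\zeta_\F(1-h)}{\Gamma(h)^t},\qquad G_h=\frac{\zeta_\F(1-h)}{2^t}+\sum_{m\succ0}\sigma_{h-1}(m)q^m,\qquad\sigma_r(m)=\sum_{\mathfrak c\mid m}\N(\mathfrak c)^r.$$
\end{itemize}

We use the following basic facts \cite{Ga,Geer}.
\begin{enumerate}
\item[(A)] $\Gamma$ has one cusp, and a fundamental domain $\mathcal F$ on which $x$, $1/y_i$ and $y_i/y_j$ are bounded. If $f\in S_\kk$, then $a_f(m)\ll m^{\kk/2}$, and $y^{\kk/2}|f(\tau)|\ll_\alpha\N(y)^{-\alpha}$ on $\HH^t$ for each $\alpha\geq0$.
\item[(B)] $S_\kk$ has an orthogonal basis $\mathcal B^0_\kk$ of forms with real coefficients such that $a_f(1)=1$ and $T_mf=a_f(m)f$. The relation $\langle f,T_mg\rangle=\langle T_mf,g\rangle$, which is a change of variables, holds for $f\in S_\kk$ and any continuous $g$ of weight $\kk$ and polynomial growth on $\mathcal F$.
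\item[(C)] For $\sigma>2$ the series $\sum'|c\tau+d|^{-\sigma}$ converges and is bounded on $\mathcal F$. For $k+2\sigma>2$ the Eisenstein series
$$E_k(\tau,\sigma)=\sideset{}{'}\sum_{(c,d)}(c\tau+d)^{-k}\Bigl(\frac{y}{|c\tau+d|^2}\Bigr)^\sigma$$
is orthogonal to $S_k$. Unless $(t,k)=(1,2)$, the series $G_k$ lies in $M_k$ and is orthogonal to $S_k$. For $h\geq2$ we have $\kappa^h\zeta_\F(h)=2^{-t}\sqrt D\,\beta_h$, and $\beta_h\in\Q$ (Siegel--Klingen \cite{Kl}).
\end{enumerate}

\subsection{Statement of Main Theorem}
Call $n\in\Z^t$ \emph{critical} if $0\leq n\leq\kk-2$ and $n=\kk/2-1+j$ with $j\in\Z$. In parallel weight these are $n=0,\dots,k-2$. For $f\in S_\kk$ and $n$ critical, $f(\tau)\tau^nd\tau$ is invariant under $U$, and we put
$$R_n(f)=\int_{i\R_+^t/U}f(\tau)\tau^nd\tau,\qquad\rho_n(f)=(-1)^{|n|}\binom{\kk-2}{n}R_{\kk-2-n}(f).$$
Let $R_f^{ev}(X)$ and $R_f^{od}(X)$ be the sums of $\rho_n(f)X^n$ over the critical $n$ with $n_1$ even and odd respectively, and let
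\begin{equation}\label{Rf}
R_f(X,Y)=\frac{R_f^{ev}(X)R_f^{od}(Y)+R_f^{od}(X)R_f^{ev}(Y)}{(2i)^{|\kk|-3t}\langle f,f\rangle}.
\end{equation}
For $G_k$ the integrals diverge. The value assigned to (\ref{Rf}) in \cite{Z1991,Ch}, whose origin we explain in Section \ref{non}, is
\begin{equation}\label{RG}
R_{G_k}(X,Y)=\frac{(-2)^t\,\Gamma(k-1)^t}{\zeta_\F(1-k)}\bigl(p_k^+(X)p_k^-(Y)+p_k^-(X)p_k^+(Y)\bigr),
\end{equation}
where $p_k^+(X)=\N(X)^{k-2}+(-1)^t$ and $p_k^-(X)=\sum_{h+h'=k}\beta_h\beta_{h'}\N(X)^{h-1}$.

Let $C_\kk=\sum_fR_f(X,Y)f(\tau)$, where $f$ runs over $\mathcal B_\kk^0$, together with $G_k$ if $\kk=k$ is parallel. The generating function of \cite{Ch} and its non-parallel companion are
\begin{align*}
C(X,Y;\tau;T)&=\frac{(\N(X)+\N(Y))(\N(XY)+(-1)^t)}{\N(XYT)^2}+\sum_{k\geq2}C_k\frac{\N(T)^{k-2}}{\Gamma(k-1)^t},\\
C^{np}(X,Y;\tau;T)&=\sum_{\kk\text{ not parallel}}C_\kk\frac{T^{\kk-2}}{(\kk-2)!}.
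\end{align*}
The Kronecker series is built from the Kuznetsov liftings $\widetilde G_h$ of the Eisenstein series:
\begin{gather}
F_\tau(u,v)=(-2)^t\sum_{h\geq0}\widetilde G_h(uv)\bigl(\N(u)^{h-1}+\N(v)^{h-1}\bigr),\label{F}\\
\widetilde G_0(\lambda)=(-2)^{-t},\qquad\widetilde G_h(\lambda)=\sum_{\ell\in\Z^t_{\geq0}}\frac{\DD^\ell G_h(\tau)}{\ell!\,(\ell+h-1)!}\lambda^\ell\quad(h\geq2).\nonumber
\end{gather}
Finally, for $p\in\Z_{\geq0}^t$ write
$$P_{h,h',p}=(XY)^p\bigl(\N(X)^{h-1}+\N(Y)^{h-1}\bigr)\bigl(1+(-1)^t\N(XY)^{h'-1}\bigr).$$
Set $W=0$ if $t=1$, and for $t\geq2$ set
$$W=(-2)^t\sum_{h\geq2}\sum_{p\neq0}\frac{\DD^pG_h(\tau)}{p!\,(p+h-1)!}\bigl(P_{h,0,p}+(-1)^{|p|}P_{0,h,p}\bigr)T^{h+2p-2}.$$
These are the terms of the product below in which the polar part of one factor meets a derivative in the other.

\begin{thm}[\bf Main Theorem]\label{main}
Let $\F$ be a totally real field of strict class number $1$. Then
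\begin{enumerate}
\item $C(X,Y;\tau;T)\in\N(XYT)^{-2}\,\Q[X,Y][[q,T]]$;
\item $C+C^{np}=F_\tau(T,-XYT)\,F_\tau(XT,YT)-W$.
\end{enumerate}
In particular, $C$ consists of those terms on the right of {\rm(2)} in which $T$ occurs as a power of $\N(T)$.
\end{thm}

\begin{rmk}\label{false}
In \cite{Ch} part (2) is stated without $W$ and $C^{np}$. For $t\geq2$ this fails however the periods are normalized, and even if only parallel monomials are compared. Indeed, expanding (\ref{F}) shows that the coefficient of $\N(Y)\N(T)^2$ in the product is
$$4^tG_2^2+2\,\DD_1\cdots\DD_tG_2.$$
With the conventions of \cite{Ch}, the factor $2$ becomes another nonzero constant. The corresponding coefficient of $C$ lies in $M_4$, and so does $G_2^2$. Hence $\sum\N(m)\sigma_1(m)q^m$ would lie in $S_4$. This contradicts (A), because $\sigma_1(m)/\N(m)$ is unbounded.

The factor $\delta$ in $\DD$ is also absent from \cite{Ch}; Example \ref{ex} shows that it is needed. The remaining differences are constants. We omit a factor $(-1)^tD^{1/2-k}$ from (\ref{Rf}), we take periods modulo $U$ and not modulo its squares, and we fix the sign of $\widetilde G_0$ so that the polar part of $F_\tau$ is $\N(u)^{-1}+\N(v)^{-1}$, as in \cite[\S4]{Ch}.
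\end{rmk}

\begin{example}\label{ex}
Let $\F=\Q(\sqrt5)$. Then $S_8$ is spanned by one eigenform $f$, and $\zeta_\F(1-h)=\frac1{30},\frac1{60},\frac{67}{630},\frac{361}{120}$ for $h=2,4,6,8$. Comparing coefficients of $q^1$ in (2) shows that the coefficient of $\N(X)^a\N(Y)^b$ in $R_f(X,Y)$ is
$$\tfrac{7200}{361},\quad\tfrac{19200}{361},\quad360,\quad960\qquad\text{for }(a,b)=(0,1),\ (0,3),\ (2,1),\ (2,3).$$
These numbers form a matrix of rank one, as (\ref{Rf}) requires. Without $\delta$ the last two would be divided by $5$ and $25$, and the rank would be two.
\end{example}

\section{\bf Periods of Hecke eigenforms and the Kronecker series}

\subsection{Period of cusp forms}

\begin{prop}\label{per}
Let $f\in S_\kk$ and let $n$ be critical.
\begin{enumerate}
\item $\rho_{\kk-2-n}(f)=(-1)^{|n|+t}\rho_n(f)$.
\item If $n\geq\kk/2$, then $R_n(f)=n!\,\kappa^{n+1}\lim_{s\to0^+}\sum_{m\in\I}a_f(m)m^{-n-1-s}$.
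\item If $1\leq n\leq\kk-3$, then, with absolute convergence,
$$\int_{\HH^t/U}f(\tau)\,\overline\tau^{\,-n-1}y^{\kk-2}dx\,dy=\pi^t(2i)^{2t-|\kk|}\rho_n(f).$$
\end{enumerate}
\end{prop}

\begin{proof}
Write $\tau=re^{i\theta}$ with $r\in\R_+^t$ and $\theta\in(0,\pi)^t$, and put $d^\times r=dr/\N(r)$. Applying (A) at $\tau$ and at $-1/\tau$ gives
\begin{equation}\label{decay}
y^{\kk/2}|f(\tau)|\ll_\alpha\N(\sin\theta)^{-\alpha}\min\bigl(\N(r),\N(r)^{-1}\bigr)^\alpha\qquad(\alpha\geq0).
\end{equation}
So $\int_{\R_+^t/U}f(iy)y^{n+s}dy$ converges and is continuous in $s$. Part (1) is the substitution $y\mapsto1/y$. For (2), integrate the Fourier series term by term when $s>0$, as the bound $a_f(m)\ll m^{\kk/2}$ permits.

In (3), let $n=\kk/2-1+j$, so that $|j|\leq k_i/2-2$ for all $i$. The absolute value of the integrand is $y^{\kk/2}|f|\,\N(r)^{-j}(\sin\theta)^{\kk/2-2}d^\times r\,d\theta$. It is integrable by (\ref{decay}) with $\alpha=|j|+\frac12$. The function
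$$z\longmapsto\int_{\R_+^t/U}f(rz)(rz)^{\kk-1-n}d^\times r$$
is holomorphic on $\HH^t$ and equals $R_{\kk-2-n}(f)$ on $i\R_+^t$, so it is constant. Taking $z=e^{i\theta}$, we see that the integral in (3) is $R_{\kk-2-n}(f)$ times a product of $t$ angular integrals. With subscripts dropped, each of them is
$$\int_0^\pi e^{i(2n+2-k)\theta}\sin^{k-2}\theta\,d\theta=\int_0^\pi e^{2in\theta}\Bigl(\frac{1-e^{-2i\theta}}{2i}\Bigr)^{k-2}d\theta=\frac{(-1)^n\pi}{(2i)^{k-2}}\binom{k-2}{n}.\qedhere$$
\end{proof}

\subsection{Period of non-cusp forms}\label{non}
This subsection relates (\ref{RG}) to (\ref{Rf}); it is not used later. Let $k\geq4$ and $G=G_k$. One defines $R_n(G)=i^{t(n+1)}\Lambda(n+1)$, where
$$\Lambda(s)=D^s(2\pi)^{-ts}\Gamma(s)^t\zeta_\F(s)\zeta_\F(s-k+1),$$
and, as in \cite{Z1991}, adds $\sqrt D\,a_G(0)(k-1)^{-t}(\N(X)^{k-1}+\N(X)^{-1})$ to the odd part. The functional equation and the trivial zeros of $\zeta_\F$ give
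$$R_G^{od}=(-2)^{-t}\sqrt D\,\Gamma(k-1)^tp_k^-,\qquad R_G^{ev}=i^t\Lambda(1)\,p_k^+.$$
Following \cite{Z1981}, the norm is defined by the formula valid for cuspidal eigenforms, namely as the value at $s=0$ of
$$J(s)=\frac{2D^{k+1}\Gamma(k)^t}{\pi^t(4\pi)^{tk}}L(\mathrm{Sym}^2G,k+s),$$
where $L(\mathrm{Sym}^2G,k+s)=\zeta_\F(k+s)\zeta_\F(1+s)\zeta_\F(2-k+s)$. The product of the last two zeta factors also occurs in $\Lambda(1+s)$, and it vanishes to order $t-1$. Hence, by (C),
$$\lim_{s\to0}\frac{i^t\Lambda(1+s)}{(2i)^{t(k-3)}J(2s)}=\frac{2^t}{\sqrt D\,a_G(0)},$$
and with this value (\ref{Rf}) becomes (\ref{RG}). For $t=1$ no limit is needed. For $t\geq2$ the quotient (\ref{Rf}) is $0/0$, so a convention is unavoidable, and the argument $2s$ gives the value in \cite[\S3.2]{Ch}. For $k=2$ one keeps the same formula (\ref{RG}).

\subsection{The Kronecker series as a lattice sum}
For $h\geq2$ and $0<s\leq1$ consider the power series in $\lambda$
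$$K_h(\lambda;s)=\frac1{\sqrt D}\sideset{}{'}\sum_{(c,d)}\Bigl(\frac{\kappa}{c\tau+d}\Bigr)^h\exp\Bigl(\tr\frac{\kappa c\lambda}{c\tau+d}\Bigr)\Bigl(\frac{y}{|c\tau+d|^2}\Bigr)^s.$$
Put $K_h(\lambda)=\widetilde G_h(\lambda)$ for all $h\geq0$, with two exceptions when $t=1$:
$$K_0(\lambda)=-\frac12e^{\lambda/4\pi y},\qquad K_2(\lambda)=\widetilde G_2(\lambda)+\frac{e^{\lambda/4\pi y}-1}{2\lambda}.$$
The two changes cancel in (\ref{F}), because $u^{-1}+v^{-1}=(u+v)/uv$. So for every $t$, formula (\ref{F}) remains true with $K_h$ in place of $\widetilde G_h$.

\begin{prop}\label{lattice}
Let $h\geq2$. Each coefficient of $K_h(\lambda;s)$ is $O(\N(y))$ on $\mathcal F$, uniformly in $s$. As $s\to0^+$ it tends, at each point of $\HH^t$, to the corresponding coefficient of $K_h(\lambda)$.
\end{prop}

\begin{proof}
This is Hecke's calculation \cite{He}. Fix $\ell$ and let
$$\psi_s(\xi)=\int_{\R^t}(w+i)^{-h-\ell}(w^2+1)^{-s}e^{-2\pi i\tr(\xi w)}dw.$$
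The rows with $c=0$ contribute $\kappa^h\zeta_\F(h+2s)y^s/\sqrt D$. By (C) this tends to $2^{-t}\beta_h$, the constant term of $\widetilde G_h$. By Poisson summation in $d$, the other rows contribute
$$\frac{\kappa^{h+\ell}\,y^{1-h-\ell-s}}{D\,\ell!}\sum_{c\in\I}\sum_{\mu\in\OO}\N(c)^{1-h-2s}\,\psi_s(c\mu y/\delta)\,e^{2\pi i\tr(c\mu x/\delta)}$$
to the coefficient of $\lambda^\ell$. Moving the contours to $\mathrm{Im}\,w_j=\pm\frac12$ shows that $\psi_s(\xi)\ll e^{-\pi\sum|\xi_j|}$, uniformly for $0\leq s\leq1$. So the sum over $\mu\neq0$ is bounded on $\mathcal F$, and we may put $s=0$ in it. By the residue theorem, its $(c,\mu)$ term then equals
$$\frac{\N(\mu)^{h-1}(c\mu)^\ell}{\ell!\,(\ell+h-1)!}\,q^{c\mu}$$
if $\mu\succ0$, and vanishes otherwise. This gives the rest of $\widetilde G_h$.

The terms with $\mu=0$ in the double sum add up to $\zeta_\F(h-1+2s)\psi_s(0)$. By Cauchy's beta integral, $\psi_s(0)$ is the product over $a=h+\ell_1,\dots,h+\ell_t$ of
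$$\pi i^{-a}2^{2-a-2s}\frac{\Gamma(a-1+2s)}{\Gamma(a+s)\Gamma(s)}\sim\frac{\pi i^{-a}2^{2-a}}{a-1}\,s.$$
So these terms tend to $0$ unless $t=1$ and $h=2$. In that case $\zeta(1+2s)\sim1/(2s)$, and their contribution tends to $\frac12(4\pi y)^{-\ell-1}/(\ell+1)!$, as required.
\end{proof}

\section{\bf Proofs}

Define $B_{h,h',p}(\tau)$ by $K_h(\lambda)K_{h'}(-\lambda)=\sum_pB_{h,h',p}\,\lambda^p$. Taking $\lambda=XYT^2$ gives
\begin{equation}\label{expand}
F_\tau(XT,YT)\,F_\tau(T,-XYT)=4^t\sum_{h,h',p}B_{h,h',p}\,P_{h,h',p}\,T^{h+h'+2p-2}.
\end{equation}

\subsection{The sum over matrices}

\begin{prop}\label{matrix}
Let $h,h'\geq2$, $\kk=h+h'+2p$ and $n=p+h-1$. Then $B_{h,h',p}$ transforms with weight $\kk$ under $\Gamma$, and for $f\in\mathcal B_\kk^0$
\begin{equation}\label{pair}
4^t\langle f,B_{h,h',p}\rangle=\frac{\rho_p(f)\rho_n(f)}{(2i)^{|\kk|-3t}(\kk-2)!}\in\R.
\end{equation}
\end{prop}

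\begin{proof}
By (\ref{key}), the coefficient of $\lambda^p$ in $K_h(\lambda;s)K_{h'}(-\lambda;s)$ is $\kappa^{\kk-p}\Sigma_s/(D\,p!)$, where
$$\Sigma_s=\sum_{M=\sm a&b\\c&d\esm}\frac{(\det M)^p}{(a\tau+b)^{h+p}(c\tau+d)^{h'+p}}\Bigl(\frac{y}{|a\tau+b|\,|c\tau+d|}\Bigr)^{2s}.$$
Here both rows of $M$ are nonzero, and each is taken modulo $\OO^*$. Applying $|\gamma$ with $\gamma\in\Gamma$ replaces $M$ by $M\gamma$, so $\Sigma_s$ and its limit have weight $\kk$. In each coordinate $|\det M|\,y\leq|a\tau+b|\,|c\tau+d|$. By (C), the sum of the absolute values therefore has polynomial growth on $\mathcal F$, which justifies the rearrangements below.

The singular matrices contribute $0$ if $p\neq0$. If $p=0$ they contribute a multiple of $E_k(\tau,2s)$, since their rows are multiples of a common coprime pair. In both cases the contribution is orthogonal to $f$.

If $M$ is nonsingular, we scale its rows by units so that $\det M=m\in\I$. This determines $M$ up to the group $A=\{\mathrm{diag}(e,e^{-1}):e\in\OO^*\}$. The corresponding term is $m^{p-2s}\phi_s|M$, where $\phi_s(\tau)=\tau^{-n-1}(y/|\tau|)^{2s}$. So the nonsingular matrices contribute
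$$\sum_{m\in\I}m^{p+1-\kk-2s}\,T_m\Phi_s,\qquad\Phi_s=\sum_{\gamma\in A\backslash\Gamma}\phi_s|\gamma.$$
Now use (B) and unfold $\Phi_s$. As $A$ contains $\pm1$ and acts on $\HH^t$ as $U$, we get
$$\langle f,\Sigma_s\rangle=\sum_{m\in\I}\frac{a_f(m)}{m^{\kk-1-p+2s}}\cdot\int_{\HH^t/U}f(\tau)\,\overline\tau^{\,-n-1}\Bigl(\frac y{|\tau|}\Bigr)^{2s}y^{\kk-2}dx\,dy.$$
Let $s\to0^+$. On the left we use Proposition \ref{lattice} and dominated convergence. On the right we use parts (2) and (3) of Proposition \ref{per}, together with $y_i\leq|\tau_i|$. Their hypotheses $\kk-2-p\geq\kk/2$ and $1\leq n\leq\kk-3$ hold because $h,h'\geq2$. The result is
$$\langle f,B_{h,h',p}\rangle=\frac{\overline\kappa^{\,\kk-p}}{D\,p!}\cdot\frac{R_{\kk-2-p}(f)}{(\kk-2-p)!\,\kappa^{\kk-1-p}}\cdot\pi^t(2i)^{2t-|\kk|}\rho_n(f).$$
Since $\overline\kappa=-\kappa$ and $\N(\kappa)=D(i/2\pi)^t$, this is (\ref{pair}). The value is real because $f$ has real coefficients, so that $\rho_p(f)\rho_n(f)\in i^{|p|+|n|}\R=i^t\R$.
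\end{proof}

\subsection{Proof of Theorem \ref{main} (Main Theorem)}
We begin with {\bf(2)}. The terms of (\ref{expand}) with $h=h'=0$ give the polar term of $C$. Let $b_\kk$ be the coefficient of $T^{\kk-2}$ on the right side of (2). We must show that $b_\kk=C_\kk/(\kk-2)!$. All assertions below are meant coefficientwise in $X$ and $Y$.

\medskip
\noindent\emph{Modularity.} The terms of $b_\kk$ in which exactly one of $h,h'$ is zero have weight $\kk$ and are orthogonal to $S_\kk$. For $t\geq2$ this is clear, since subtracting $W$ leaves only multiples of $G_k$. For $t=1$ we have
$$\frac{\kappa c}{c\tau+d}-\frac1{4\pi y}=-\frac{|c\tau+d|^2}{4\pi y\,(c\tau+d)^2}.$$
So the coefficient of $\lambda^p$ in $K_h(\lambda;s)K_0(-\lambda)$ is a multiple of $E_k(\tau,s-p)$, where $k=h+2p$. The claim for $B_{h,0,p}=(-1)^pB_{0,h,p}$ now follows from (C) and Proposition \ref{lattice}. Together with Proposition \ref{matrix}, this shows that $b_\kk$ has weight $\kk$. By (\ref{F}) it is a holomorphic $q$-series, so $b_\kk\in M_\kk$.

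\medskip
\noindent\emph{Constant term.} The constant term of $\widetilde G_h$ is $2^{-t}\beta_h$, and $W$ has none. So the constant term of $b_\kk$ is $0$ unless $\kk=k$ is parallel, when it is
$$\sum_{h+h'=k}\beta_h\beta_{h'}P_{h,h',0}=(-1)^t\bigl(p_k^+(X)p_k^-(Y)+p_k^-(X)p_k^+(Y)\bigr).$$
By (\ref{RG}), $b_\kk-C_\kk/(\kk-2)!$ is a cusp form. (If $t=1$ and $k=2$, then $p_2^+=0$, so the non-modular $G_2$ does not occur in $C_2$.)

\medskip
\noindent\emph{Cuspidal part.} For $h,h'\geq2$ and $n=p+h-1$ we have
$$P_{h,h',p}=X^pY^n+X^nY^p+(-1)^t\bigl(X^{\kk-2-p}Y^{\kk-2-n}+X^{\kk-2-n}Y^{\kk-2-p}\bigr),$$
and $\rho_{\kk-2-p}\,\rho_{\kk-2-n}=(-1)^t\rho_p\rho_n$ by Proposition \ref{per}(1). Write $p=\kk/2-1+j$ and $n=\kk/2-1+j'$. Then $h-1=j'-j$ and $h'-1=-j'-j$. Thus $(p,n)$ runs over the critical pairs of opposite parity with $j<-|j'|$. The four monomials above correspond to $\pm(j,j')$ and $\pm(j',j)$, so every critical pair of opposite parity occurs exactly once. Summing (\ref{pair}) therefore gives
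$$\langle b_\kk,f\rangle=\frac{R_f(X,Y)\langle f,f\rangle}{(\kk-2)!}=\frac{\langle C_\kk,f\rangle}{(\kk-2)!}\qquad(f\in\mathcal B^0_\kk).$$
Hence the cusp form $b_\kk-C_\kk/(\kk-2)!$ is zero, which proves (2).

\medskip
For {\bf(1)} it is now enough to see that $b_k$ has rational Fourier coefficients when $k$ is parallel. For $t=1$ this is clear from (\ref{F}). For $t\geq2$, $b_k$ is a rational combination of $G_k$ and of the $B_{h,h',p}$ with $h,h'\geq2$ and $p$ parallel. For these,
$$B_{h,h',p}=\sum_{m,m'}a_{G_h}(m)\,a_{G_{h'}}(m')\,\N\Bigl(\sum_{l+l'=p}\frac{m^l(-m')^{l'}}{l!\,(l+h-1)!\;l'!\,(l'+h'-1)!}\Bigr)q^{m+m'},$$
where the inner sum is over ordinary integers $l,l'\geq0$ and is computed in $\F$. Its norm is rational, and so are the coefficients of $G_h$ and $G_{h'}$. \qed

\section{\bf Conclusion}

The two periods in $R_f(X,Y)$ come from the two ingredients of a matrix $M$: its determinant produces a Dirichlet series, and the fraction $M\tau$ produces a Mellin integral. The argument also shows why (\ref{zagier}) has no correction term. In Proposition \ref{lattice} the simple pole of $\zeta_\F$ meets a zero of order $t$. For $t=1$ a term survives, and it turns the products of the polar part with derivatives into Eisenstein series. For $t\geq2$ nothing survives, $G_2$ is modular, and these products remain as $W$.

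\end{document}
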